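# A short proof of the Goette–Semmelmann theorem on the point spectrum of the Dirac operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goette and Semmelmann determined the symmetric spaces of noncompact type on which the Dirac operator has an eigenvalue. We give a simpler proof of their full theorem. The main new step shows that, if the half sum of the positive compact roots is regular, then the Dynkin diagram has an automorphism with no fixed node. This forces type $A$, so no list of symmetric spaces and no case-by-case elimination is needed.

## 1. Introduction

Let $M=G/K$ be a Riemannian symmetric space of noncompact type, with any invariant metric. Here $G$ is connected and semisimple, with finite centre and no compact factors, and $K$ is a maximal compact subgroup. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition. After passing to a double cover of $G$ if necessary, $K$ acts on the complex spin module $S$ of $\mathfrak p$. The Dirac operator $D$ is a $G$-invariant self-adjoint operator on the space $(L^2(G)\otimes S)^K$ of square-integrable spinors.

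The compact dual is $M'=G'/K'$, where $G'$ is the simply connected group with Lie algebra $\mathfrak k\oplus i\mathfrak p$, and $K'$ is its connected subgroup with Lie algebra $\mathfrak k$. Let $\rho_{\mathfrak k}$ be the half sum of the positive roots of $K$.

**Theorem** (Goette–Semmelmann [GS]). *The following are equivalent.*

1. *The point spectrum of $D$ is nonempty.*
2. *The point spectrum of $D$ is $\{0\}$, and the $G$-module $\ker D$ is irreducible and isomorphic to the discrete series representation with Harish-Chandra parameter $\rho_{\mathfrak k}$.*
3. *The $\hat A$-genus of $M'$ is nonzero.*
4. *Each irreducible factor of $M$ is isometric to $\mathrm U(p,q)/\mathrm U(p)\times\mathrm U(q)$, with an invariant metric, for some $p,q$ with $p+q$ odd.*

As in [GS], we compare each statement with the condition

> **(R)** $\operatorname{rk}G=\operatorname{rk}K$, and $\rho_{\mathfrak k}$ is *regular*, that is, orthogonal to no root of $G$.

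### Previous work

Hyperbolic spaces were studied earlier by Bunke [Bu], Seifarth [S] and others. Atiyah and Schmid [AS, Theorem 9.3] determined the kernels of twisted Dirac operators; in equal rank their result shows that $\ker D\neq0$ exactly when (R) holds. In equal rank, the equivalence of (R) and (3) is due to Borel and Hirzebruch [BH, §23]. None of these results is assumed here.

The only proof of the whole theorem that I know is in [GS]. That paper also records two variants of individual steps: a Casimir computation of the eigenvalue, and Olbrich's derivation of (1) ⇔ (3) using the $L^2$-index and Hirzebruch proportionality. Neither variant changes the route to (4), which is as follows.

- By [BH, Theorem 23.3], $M'$ is Hermitian.
- By Lichnerowicz's theorem, which rests on the index theorem, $M'$ is not spin.
- Cartan's list of Hermitian symmetric spaces is compared with the list of spin symmetric spaces [CG, HS].
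- The three remaining families are examined separately.

### What is new

The main contribution is the Lemma of Section 3 and its elementary proof, which replace this entire chain. The only symmetric space on which we compute is the one that appears in the answer.

Section 4 shortens the $K$-type argument of [GS]. It uses only the weights of $S$, in the manner of the argument for differential forms in [BW, II.5.3] and [O]. Parthasarathy's decomposition of $S$ into irreducible $K$-modules, and the attendant comparison of Weyl chambers, are no longer needed.

Section 5 is a classical fixed point computation, included so that the Borel–Hirzebruch formula need not be quoted. Like [GS], we rely on Harish-Chandra's general theory, in whose terms statement (2) is formulated.

## 2. Notation and quoted results

Extend the metric on $\mathfrak p$ to an invariant form on $\mathfrak g$. This form defines the Casimir operator $\Omega$ and the inner product on weights.

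When $\operatorname{rk}G=\operatorname{rk}K$, fix a maximal torus $T\subset K$ with Lie algebra $\mathfrak t$. The root system $\Delta\subset i\mathfrak t^*$ of $\mathfrak g$ is the disjoint union of the compact roots $\Delta_{\mathfrak k}$ and the noncompact roots $\Delta_{\mathfrak p}$. Let $W$ and $W_{\mathfrak k}$ be the Weyl groups of $\Delta$ and $\Delta_{\mathfrak k}$, and put $\alpha^\vee=2\alpha/|\alpha|^2$.

Fix a positive system $\Delta_{\mathfrak k}^+$. For a positive system $\Delta^+\supset\Delta_{\mathfrak k}^+$, write $\rho=\rho_{\mathfrak k}+\rho_{\mathfrak p}$ for the corresponding half sums. The weights of the spin module $S$, with multiplicity, are $\frac12\sum_{\beta\in\Delta_{\mathfrak p}^+}\pm\beta$. Equivalently, they are

$$
\rho_{\mathfrak p}-\sum_{\beta\in B}\beta,\qquad B\subset\Delta_{\mathfrak p}^+. \tag{2.1}
$$

Besides basic Lie theory, we use four general results. The first three hold for groups with finite centre; the textbook [K] presents the linear case.

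**(A) The square of $D$** ([P, Proposition 3.1]; [K, Lemma 12.12]). We have $D^2=-\Omega+c$ for a constant $c$.

**(B) The Plancherel theorem** ([HC2]; see also [O, §2]). We have $L^2(G)=\int^\oplus\pi\otimes\pi^*\,d\mu(\pi)$. The measure $\mu$ is carried by the discrete series, which are its atoms, and by countably many families $\pi_{\xi,\nu}$. In each family, $\nu$ ranges over a Euclidean space of positive dimension, $\mu$ is absolutely continuous in $\nu$, and $\Omega$ acts by $c_\xi-|\nu|^2$ for a constant $c_\xi$.

**(C) The discrete series** ([HC1]; [AS, Theorems 8.1 and 8.5, with the erratum]; [K, Theorems 9.20 and 12.21]). Discrete series exist only if $\operatorname{rk}G=\operatorname{rk}K$. In that case, let $\lambda\in i\mathfrak t^*$ be regular and $\Delta_{\mathfrak k}^+$-dominant, and put

$$
\Delta^+=\{\alpha\in\Delta:\langle\lambda,\alpha\rangle>0\},\qquad \Lambda=\lambda-\rho_{\mathfrak k}+\rho_{\mathfrak p}.
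$$

The discrete series $\pi_\lambda$ are parametrized bijectively by those $\lambda$ for which $\Lambda$ is a weight of $T$. The $K$-type with highest weight $\Lambda$ occurs exactly once in $\pi_\lambda$. Every $K$-type of $\pi_\lambda$ has highest weight $\Lambda+a$, where $a$ is a possibly empty sum of roots in $\Delta^+$, with repetitions allowed.

**(D) Bott's residue formula, applied to $\hat A$** ([Bo]; see also [BC]). Let $X$ be a Killing field with finitely many zeros on a closed oriented Riemannian manifold $Y$ of dimension $2m$. Let $x_1(y),\dots,x_m(y)$ be the rotation numbers of $X$ at a zero $y$, with signs compatible with the orientation. Then $\hat A(Y)$ is the constant term of the Laurent expansion at $t=0$ of

$$
\sum_{X(y)=0}\ \prod_{j=1}^m\frac1{2\sinh\bigl(t\,x_j(y)/2\bigr)}.
$$

No spin structure is required. In odd dimensions, $\hat A(Y)=0$ by definition.

## 3. The classification: (R) ⇔ (4)

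We need only the shape of a connected Dynkin diagram. It is a tree, and unless it is of type $A$ it has a unique branch node or a unique multiple bond.

**Lemma.** *Let $\Delta$ be an irreducible reduced root system, and let $\Phi\subsetneq\Delta$ be a root subsystem. Let $\delta$ be the sum of the roots in a positive system of $\Phi$. If $\delta$ is orthogonal to no root of $\Delta$, then $\Delta$ is of type $A$.*

*Proof.* Let $\Sigma$ be the set of simple roots of $\Phi$. Let $\Pi$ be the set of simple roots of $\Delta$ for the positive system $\{\beta:\langle\delta,\beta\rangle>0\}$. For $\beta\in\Delta$ put
$$n(\beta)=\langle\delta,\beta^\vee\rangle .$$
This is an integer, because $\delta$ is a sum of roots. We have $n\ge1$ on $\Pi$ and $n=2$ on $\Sigma$. Put $\Pi_1=\{\beta\in\Pi:n(\beta)=1\}$.

For $\alpha\in\Sigma$, write $\alpha^\vee$ as a sum of coroots of elements of $\Pi$. Since $n(\alpha)=2$, there are at most two summands. A sum of two simple coroots is a coroot only if their nodes are adjacent. Hence

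$$
\alpha\in\Pi\setminus\Pi_1,\qquad\text{or}\qquad \alpha^\vee=\beta^\vee+\gamma^\vee\ \text{ with adjacent }\beta,\gamma\in\Pi_1. \tag{3.1}
$$

The set $\Pi_1$ is nonempty. Otherwise (3.1) would give $\Sigma\subset\Pi$, and the inclusion would be strict because $\Phi\ne\Delta$. A root in $\Pi\setminus\Sigma$ would then pair nonpositively with every element of $\Sigma$, hence with $\delta$, contradicting $n\geq1$.

Colour the Dynkin tree by signs $\varepsilon:\Pi\to\{\pm1\}$, with opposite signs on adjacent nodes. Define a vector $z$ by

$$
\langle z,\beta^\vee\rangle=
\begin{cases}\varepsilon(\beta),&\beta\in\Pi_1,\\ 0,&\beta\in\Pi\setminus\Pi_1.\end{cases}
$$

By (3.1), $z$ is orthogonal to $\Sigma$, so the Weyl group of $\Phi$ fixes $z$. The longest element $w_0$ of that group sends $\delta$ to $-\delta$. Thus $\tau=-w_0$ is an isometry that preserves $\Delta$ and satisfies

$$
\tau\delta=\delta,\qquad \tau z=-z .
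$$

By the first equation, $\tau$ preserves $\Pi$ and $\Pi_1$, so it is a diagram automorphism. By the second, it reverses the colour of each node of $\Pi_1$. Since $\Pi_1\neq\emptyset$ and the diagram is connected, $\tau$ reverses every colour. It therefore fixes no node.

But $\tau$ would fix a unique branch node, and it would fix the long end of a unique multiple bond. So $\Delta$ is of type $A$. ∎

**Proof of (R) ⇔ (4).** Both conditions can be checked factor by factor, so assume that $\mathfrak g$ is simple.

Suppose that (R) holds. Complex conjugation exchanges the root spaces of $\alpha$ and $-\alpha$, so it preserves every simple ideal of $\mathfrak g_{\mathbb C}$. Hence $\Delta$ is irreducible. Apply the Lemma with $\Phi=\Delta_{\mathfrak k}$ and $\delta=2\rho_{\mathfrak k}$. It gives $\mathfrak k\oplus i\mathfrak p\cong\mathfrak{su}(N)$, and we may take $\mathfrak t$ to be diagonal.

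The Cartan involution fixes $\mathfrak t$ pointwise and acts on each simple root space by a sign. It is therefore conjugation by a diagonal matrix with entries $\pm1$. Thus $\mathfrak g\cong\mathfrak{su}(p,q)$ for some $p,q\ge1$.

It remains to decide when $\mathfrak{su}(p,q)$ satisfies (R). The ranks are equal, the roots are the $e_i-e_j$, and

$$
2\rho_{\mathfrak k}=(p-1,\,p-3,\,\dots,\,1-p;\ \ q-1,\,q-3,\,\dots,\,1-q).
$$

Regularity means that these entries are distinct. If $p+q$ is even, one of the two strings contains the other. If $p+q$ is odd, the strings have opposite parity and are disjoint. So (R) holds exactly when $p+q$ is odd. ∎

## 4. The spectrum: (R) ⇔ (1) ⇔ (2)

Let $\mathcal H\subset(L^2(G)\otimes S)^K$ be the closed span of all discrete series subrepresentations. By (B),

$$
\mathcal H\cong\bigoplus_\lambda\pi_\lambda\otimes\operatorname{Hom}_K(\pi_\lambda,S). \tag{4.1}
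$$

**Step 1. Every $L^2$-eigenspinor lies in $\mathcal H$.** This is a special case of [CM, Theorem 6.1]; here is the standard direct argument.

If $D\psi=s\psi$, then $\Omega\psi=(c-s^2)\psi$ by (A). The Plancherel transform of $\psi$ therefore vanishes almost everywhere outside the set where $\pi(\Omega)=c-s^2$. In each continuous family of (B), this set is a level set of $|\nu|^2$ and has measure zero. Hence $\psi\in\mathcal H$.

**Step 2. If (R) holds, then $\mathcal H\cong\pi_{\rho_{\mathfrak k}}$. Otherwise $\mathcal H=0$.** By (C), we may assume that the ranks are equal.

Suppose that $\pi_\lambda$ and $S$ have a common $K$-type, and use the positive system defined by $\lambda$. By (C) and (2.1), the highest weight of this $K$-type is

$$
\lambda-\rho_{\mathfrak k}+\rho_{\mathfrak p}+a=\rho_{\mathfrak p}-b,
$$

where $a$ and $b$ are possibly empty sums of positive roots. Put $\eta=a+b=\rho_{\mathfrak k}-\lambda$. Then $\langle\eta,\lambda\rangle\ge0$.

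For each simple root $\alpha$ of $\Delta_{\mathfrak k}^+$, we have
$$\langle\eta,\alpha^\vee\rangle=1-\langle\lambda,\alpha^\vee\rangle<1 .$$
The left side is an integer, because $\eta$ is a sum of roots, so it is at most $0$. Since $\rho_{\mathfrak k}$ is a nonnegative combination of these $\alpha$, we get $\langle\eta,\rho_{\mathfrak k}\rangle\le0$. Consequently

$$
|\eta|^2=\langle\eta,\rho_{\mathfrak k}\rangle-\langle\eta,\lambda\rangle\le0 .
$$

Thus $\lambda=\rho_{\mathfrak k}$, and in particular (R) holds. Moreover $a=b=0$, so the common $K$-type has highest weight $\rho_{\mathfrak p}$.

Conversely, assume (R) and take $\lambda=\rho_{\mathfrak k}$. Then $\Lambda=\rho_{\mathfrak p}$. By (2.1), this is a weight of $S$ of multiplicity one, and adding a positive root to it never gives a weight of $S$. So $\Lambda$ is a weight of $T$, and the $K$-type with highest weight $\Lambda$ occurs exactly once in $S$. By (C), $\pi_{\rho_{\mathfrak k}}$ exists and contains this $K$-type exactly once. We have just seen that there is no other common $K$-type. Hence (4.1) is a single copy of $\pi_{\rho_{\mathfrak k}}$.

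**Step 3. If (R) holds, then $D$ vanishes on $\mathcal H$.** Every bounded $G$-equivariant operator preserves $\mathcal H$. By Step 2 and Schur's lemma, it acts there by a scalar.

Applied to the unitary group $e^{itD}$, this shows that $D$ acts on $\mathcal H$ by a scalar $s$. Since $\dim M=|\Delta_{\mathfrak p}|$ is even, we also have the grading operator $\omega$ of $S=S^+\oplus S^-$. It acts on $\mathcal H$ by $1$ or $-1$. Now $D\omega=-\omega D$ gives $s=0$.

Steps 1 and 2 prove (1) ⇒ (R). Steps 1–3 prove (R) ⇒ (2). The implication (2) ⇒ (1) is trivial. ∎

## 5. The $\hat A$-genus: (R) ⇔ (3)

Choose an element $X$ of the Lie algebra of $G'$ whose one-parameter subgroup is dense in a maximal torus $T'$. The zeros of the induced Killing field on $M'$ are the points $gK'$ with $g^{-1}T'g\subset K'$. If the ranks differ, there are no zeros, so $\hat A(M')=0$ by (D).

Suppose that the ranks are equal, and take $T'\subset K'$ with Lie algebra $\mathfrak t$. Since maximal tori of $K'$ are conjugate, the zeros are the points $w^{-1}K'$ with $w\in W$, each listed $|W_{\mathfrak k}|$ times.

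Fix $\Delta^+\supset\Delta^+_{\mathfrak k}$, and define $x\in i\mathfrak t^*$ by $\alpha(X)=i\langle\alpha,x\rangle$ for $\alpha\in\Delta$. Orient $M'$ so that the rotation numbers at the base point are $\langle\beta,x\rangle$, $\beta\in\Delta_{\mathfrak p}^+$. As $G'$ preserves the orientation, the rotation numbers at $w^{-1}K'$ are $\langle\beta,wx\rangle$.

Weyl's denominator formula reads

$$
F(x):=\prod_{\alpha\in\Delta^+}2\sinh\frac{\langle\alpha,x\rangle}2=\sum_{w\in W}\operatorname{sgn}(w)\,e^{\langle\rho,wx\rangle}.
$$

The product $F_{\mathfrak k}$ over $\Delta_{\mathfrak k}^+$ satisfies the same formula with $W_{\mathfrak k}$ and $\rho_{\mathfrak k}$. Expanding $F_{\mathfrak k}$ and using $F(wx)=\operatorname{sgn}(w)F(x)$, we find that the sum in (D) is

$$
\frac1{|W_{\mathfrak k}|}\sum_{w\in W}\frac{F_{\mathfrak k}(twx)}{F(twx)}
=\frac1{F(tx)}\sum_{w\in W}\operatorname{sgn}(w)\,e^{t\langle\rho_{\mathfrak k},wx\rangle}.
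$$

Its constant term in $t$ depends continuously on regular $x$, and it equals $\hat A(M')$ for a dense set of $x$. We may therefore put $x=\rho$. The sum on the right then becomes $F(t\rho_{\mathfrak k})$, and we obtain the formula of Borel and Hirzebruch:

$$
\hat A(M')=\lim_{t\to0}\frac{F(t\rho_{\mathfrak k})}{F(t\rho)}=\prod_{\alpha\in\Delta^+}\frac{\langle\alpha,\rho_{\mathfrak k}\rangle}{\langle\alpha,\rho\rangle}.
$$

This is nonzero exactly when $\rho_{\mathfrak k}$ is regular. The proof of the Theorem is complete. ∎
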